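\documentclass[12pt]{article}

\usepackage[letterpaper,textwidth=468pt,textheight=630pt,centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
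\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\parskip1pt

\title{Spinors, tournaments, and powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A double cover of the symmetric group acts on the invariant spinors of
the manifold of full flags in $\C^n$. The multiplicity of the spin
representation labelled by a strict partition with $\ell$ parts, known
to be even for $n\equiv1\pmod4$, is shown to be
$2^{\lfloor(n-\ell)/2\rfloor}$ times an integer read off from a zero
weight space. This holds for every $n$ and every isotypic component of
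the space of spinor fields, and in that generality the factor is optimal
for each partition. For invariant spinors, the greatest common divisor
of the multiplicities is determined, and has the form
$2^{n/2-O(\sqrt n)}$. Along the way, it is proved that the number of
isomorphism classes of regular tournaments of any odd order is odd.
\end{abstract}

\section*{Introduction}

The subject of this note is a parity phenomenon discovered by Conti and
Salamon \cite{CS} on the flag manifold $\FF_n=\SU(n)/T$, where $T$ is the
diagonal torus. Artacho and Semmelmann \cite{AS} had shown that invariant
spinors on a full flag manifold are counted by the ways of attaching
signs to the positive roots so that their sum vanishes. For $\SU(n)$, a
choice of signs is an orientation of the complete graph $K_n$, or
\emph{tournament}. The sum vanishes when the tournament is
\emph{regular}, meaning that all its out-degrees equal $(n-1)/2$. The
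space $\Xi_n$ of invariant spinors therefore has dimension $\RT(n)$, the
number of labelled regular tournaments \cite[Corollary 2.6]{CS}.

For $n$ odd, $\Xi_n$ is decomposed in \cite{CS} under a double cover
$\hat\Si_n$ of the symmetric group. The summands are spin
representations, labelled by the strict partitions $\la$ of $n$. By means
of the Dirac operator, their multiplicities $m_\la$ are shown there to be
even if the representation is self-associate, or if $n\equiv1\pmod4$
\cite[Corollaries 6.2 and 6.3]{CS}. Quaternionic structures account for
some further cases \cite[Proposition 5.3]{CS}, and computation shows that
all the $m_\la$ are even for $5\le n\le13$.

We shall see that the power of two dividing $m_\la$ grows exponentially
with $n$. If $\la$ has $\ell(\la)$ parts, then
\begin{equation}\label{main}
  m_\la=2^{\lfloor(n-\ell(\la))/2\rfloor}\,c_\la,
\end{equation}
where the integer $c_\la$ is the coefficient of the Schur $P$-function
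$P_\la$ in the Frobenius characteristic of a zero weight space
(Theorem~\ref{thm:main}). In particular, all multiplicities are even for
every odd $n\ge5$. Invariance is not needed: \eqref{main} holds on each
$\SU(n)$-isotypic component of the space of spinor fields, for $n$ of
either parity. In that setting it cannot be improved, because the power
of two in \eqref{main} is exactly the greatest common divisor of the
multiplicities of $\la$ over all components (Theorem~\ref{thm:sharp}).

For invariant spinors alone, Theorem~\ref{thm:gcd} gives a formula for
the greatest common divisor of the $m_\la$ as $\la$ varies. It is a power
$2^{e(n)}$, and
\begin{equation}\label{bounds}
  \Bigl\lfloor\frac{n-\ell_n}2\Bigr\rfloor\le e(n)\le
  \Bigl\lfloor\frac{n-\beta(n)}2\Bigr\rfloor.
\end{equation}
Here $\ell_n<\sqrt{2n}$ is the greatest length of a strict partition of
$n$, and $\beta(n)$ is the number of ones in the binary expansion of $n$.
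The upper bound rests on a fact about tournaments, namely that $\RT(n)$
and $n!$ contain the same power of two. Equivalently, the number of
isomorphism classes of regular tournaments of order $n$ is odd. This is
visible in the tabulated values $1,1,1,3,15,1223,1495297,\dots$
\cite[A096368]{OEIS}, but we know of no earlier proof. We obtain it from
a congruence that gives the parity of the number of classes for every
sequence of out-degrees (Theorem~\ref{thm:hankel}).

Several ingredients are classical. The link with zero weight spaces comes
from Kostant's theorem that the spin module of a semisimple Lie algebra
is a multiple of one irreducible representation \cite{Kostant}; for the
Weyl group action on such spaces, see \cite{Gay,Reeder}. Passing between
ordinary and spin characters by way of the basic spin character is a
technique of Stembridge \cite{Stembridge}. Powers of two in the degrees
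and values of irreducible spin characters were studied by Wagner
\cite{Wagner} and by Bessenrodt and Olsson \cite{BO}.

Section~\ref{sec:zero} extends the action of $\hat\Si_n$ to all isotypic
components and relates its character to that of a zero weight space.
Section~\ref{sec:mult} deduces \eqref{main}, and Section~\ref{sec:sharp}
shows that the exponent is optimal. Section~\ref{sec:parity}, which is
purely combinatorial, counts tournaments modulo two, and
Section~\ref{sec:gcd} applies this count to invariant spinors.

\section{Spinors and zero weights}\label{sec:zero}

Let $n\ge2$ and $N=\binom n2$. Give $\lie{su}(n)$ the scalar product
$-\Tr XY$, and write $\lie{su}(n)=\lie t\oplus\lie m$ orthogonally, so
that $\dim\lie m=2N$. As in \cite{CS}, Clifford algebras satisfy
$v\cdot v=-\abs v^2$, and Pin groups act on vectors by twisted
conjugation. Let $\Delta$ be the irreducible complex module, of dimension
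$2^N$, for the Clifford algebra of $\lie m$.

Since $\SU(n)$ is simply connected, its adjoint representation lifts to a
homomorphism
\[\SU(n)\to\Spin(\lie{su}(n)),\qquad g\mapsto\tilde g.\]
For $t\in T$ we have $\tilde t\in\Spin(\lie m)$. Thus $T$ acts on
$\Delta$, and the spin bundle of $\FF_n$ is $\SU(n)\times_T\Delta$. Given
a finite-dimensional complex representation $V$ of $\SU(n)$, set
\[\Xi_n(V)=(V\otimes\Delta)^T.\]
By Frobenius reciprocity, this is the space of equivariant maps from
$V^*$ to the spinor fields on $\FF_n$. In particular, $\Xi_n(\C)=\Xi_n$.

The Weyl group $\Si_n=N(T)/T$ acts orthogonally on $\lie t$. Write
$\abs\si\in\{0,1\}$ for the parity of a permutation. We take $\hat\Si_n$
to be the group of elements
\[\hat\si=\ii^{\abs\si}a,\qquad
 \si\in\Si_n,\quad a\in\Pin(\lie t)\text{ covering }\si,\]
of the complex Clifford algebra of $\lie t$. This is the model of
\cite[Remark 4.2]{CS}, in which transpositions lift to involutions. Given
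$\hat\si$, choose $g\in N(T)$ representing $\si$. The orthogonal map
covered by $a^{-1}\tilde g$ fixes $\lie t$ pointwise, so
\begin{equation}\label{ab}
  \tilde g=a\cdot b,\qquad b\in\Pin(\lie m).
\end{equation}

\begin{lemma}\label{lemma:action}
Letting $\hat\si$ act as $g\otimes b$ defines a representation of
$\hat\Si_n$ on $\Xi_n(V)$, in which $-1$ acts as minus the identity. For
$n$ odd and $V=\C$, it is the representation of \cite[Section 4]{CS}.
\end{lemma}

\begin{proof}
Elements of $\Spin(\lie m)$ commute with $a$, so $b\tilde tb^{-1}$ is the
lift of $gtg^{-1}$ for $t\in T$. Hence $g\otimes b$ preserves
$\Xi_n(V)$. Replacing $g$ by $gt$ replaces $b$ by $b\tilde t$, and does
not alter the action on $T$-invariants. Both $a$ and $b$ have parity
$\abs\si$, so a second element $\hat\si'$ gives
\[\tilde g\tilde g'=(-1)^{\abs\si\abs{\si'}}aa'\cdot bb',\qquad
 \hat\si\hat\si'=\ii^{\abs{\si\si'}}(-1)^{\abs\si\abs{\si'}}aa'.\]
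Therefore $\hat\si\hat\si'$ acts as $gg'\otimes bb'$, as required. For
$\hat\si=-1$ we may take $g=1$ and $b=-1$.

If $n$ is odd, take $g$ to be $\sign(\si)$ times the permutation matrix
of $\si$. Then $\hat\si\mapsto b$ is an isomorphism onto the preimage in
$\Pin(\lie m)$ of the group of permutation matrices acting on $\lie m$.
This preimage is the group used in \cite{CS}.
\end{proof}

Let $V_\delta$ be the irreducible representation of $\SU(n)$ whose
highest weight is half the sum of the positive roots. By Weyl's formula,
its character at a matrix with eigenvalues $x_1,\dots,x_n$ is
\begin{equation}\label{theta}
  \theta_n=\prod_{j<k}(x_j+x_k).
\end{equation}
Denote by $\langle u\rangle$ the scalar part of an element $u$ of a
Clifford algebra; it is invariant under conjugation. The next lemma is
Kostant's description of the spin module \cite{Kostant}, in the form that
we need.

\begin{lemma}\label{lemma:kostant}
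In the notation of \eqref{ab}, $\theta_n(g)=\langle a\rangle\Tr(b|_\Delta)$.
\end{lemma}

\begin{proof}
Let $t=\exp\diag(\ii\phi_1,\dots,\ii\phi_n)$ with $\sum\phi_j=0$. Then
$\Ad t$ rotates $N$ orthogonal planes through the angles $\phi_j-\phi_k$,
and
\[\langle\tilde t\rangle=\prod_{j<k}\cos\tfrac12(\phi_j-\phi_k)
 =2^{-N}\theta_n(t).\]
By conjugation, $\langle\tilde g\rangle=2^{-N}\theta_n(g)$ on all of
$\SU(n)$. Since $\lie t$ and $\lie m$ are orthogonal,
$\langle ab\rangle=\langle a\rangle\langle b\rangle$. Since $\dim\lie m$
is even, $\Tr(b|_\Delta)=2^N\langle b\rangle$.
\end{proof}

Call a partition \emph{odd} if all its parts are odd, and suppose that
$\si$ has odd cycle type $\rho$. Then $\si$ is a rotation of $\lie t$,
and $\pm\langle a\rangle$ is the product of the cosines of its half
angles. A cycle of odd length $r$ has $\det(1+\si)=2$ on $\R^r$, so
\[\langle a\rangle^2=\det\tfrac12(1+\si)=2^{\ell(\rho)-n}.\]
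We call the lift $\hat\si=a$ with $\langle a\rangle>0$ the \emph{positive
lift} of $\si$. It may differ in sign from the odd-order lift used in
\cite{CS}.

We shall compare $\Xi_n(V)$ with the zero weight space
\[Z_n(V)=(V\otimes V_\delta)^T,\]
which is an ordinary representation of $\Si_n$.

\begin{proposition}\label{prop:trace}
Let $\si\in\Si_n$ have cycle type $\rho$.
\begin{itemize}
\item If $\rho$ is not odd, then $\si$ has trace zero on $Z_n(V)$, and
its lifts have trace zero on $\Xi_n(V)$.
\item If $\rho$ is odd, the positive lift satisfies
$\Tr(\hat\si|_{\Xi_n(V)})=2^{(n-\ell(\rho))/2}\Tr(\si|_{Z_n(V)})$.
\end{itemize}
\end{proposition}

\begin{proof}
Averaging over $T$ projects onto the invariants, so the two traces are
\[\int_T\Tr(gt|_V)\Tr(b\tilde t|_\Delta)\,dt,\qquad
  \int_T\Tr(gt|_V)\,\theta_n(gt)\,dt.\]
The second item follows from Lemma~\ref{lemma:kostant} applied to $gt$,
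whose lift is $a\cdot b\tilde t$.

Suppose that $\si$ has a cycle of even length $r$. On the corresponding
coordinate subspace of $\C^n$, the characteristic polynomial of $gt$ has
the form $x^r-c$. Two eigenvalues are then opposite, and
$\theta_n(gt)=0$. Next, $\Delta$ is the direct sum of the $2^N$ lines of
pure spinors defined by the invariant almost complex structures, that is,
by the tournaments of order $n$. Since $b\tilde t$ covers $\Ad(gt)$ on
$\lie m$, it permutes these lines as $\si$ permutes tournaments. A power
of $\si$ interchanges two vertices, so no tournament is fixed and
$\Tr(b\tilde t|_\Delta)=0$.
\end{proof}

\section{The multiplicities}\label{sec:mult}

We first collect the required facts about symmetric functions from
\cite[Sections I.7 and III.8]{Macdonald}. Let $\Lambda$ be the ring of
symmetric functions with integer coefficients. Write $p_\rho$ for the
products of power sums, and $z_\rho$ for the order of the centralizer of
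a permutation of type $\rho$. The \emph{characteristic} of a class
function $\chi$ on $\Si_n$ is $\sum_\rho\chi(\rho)p_\rho/z_\rho$. It lies
in $\Lambda$ if $\chi$ is a character, and induction from
$\Si_k\times\Si_l$ to $\Si_{k+l}$ corresponds to multiplication.

The one-part Schur $P$-functions are defined by
\begin{equation}\label{Pr}
  1+2\sum_{r\ge1}P_rt^r=\exp\Bigl(2\sum_{r\text{ odd}}\frac{p_rt^r}r\Bigr).
\end{equation}
Put $P_{(r,0)}=P_r$ and, for $r\ge s\ge1$,
\begin{equation}\label{Prs}
  P_{(r,s)}=P_rP_s+2\sum_{i=1}^{s-1}(-1)^iP_{r+i}P_{s-i}+(-1)^sP_{r+s};
\end{equation}
then $P_{(r,r)}=0$. If $\la$ is \emph{strict}, meaning that its parts are
distinct, $P_\la$ is the Pfaffian of the skew matrix with entries
$P_{(\la_i,\la_j)}$ for $i<j$. A part equal to zero is appended when
$\ell(\la)$ is odd.

The $P_\la$ form a basis of $\Q[p_1,p_3,\dots]$. For the scalar product
$[p_\rho,p_\pi]=2^{-\ell(\rho)}z_\rho\delta_{\rho\pi}$, the dual basis
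consists of the $Q_\la=2^{\ell(\la)}P_\la$. Moreover, $P_\la$ is the
monomial symmetric function indexed by $\la$ plus an integer combination
of those that are lower in the dominance order. By this unitriangularity,
the $P_\la$ are a $\Z$-basis of the ring
\[\Gamma=\Lambda\cap\Q[p_1,p_3,\dots].\]

Let $\eps(\la)\in\{0,1\}$ be the parity of $n-\ell(\la)$. Schur
\cite{Schur} showed that each strict partition $\la$ of $n$ labels one
irreducible spin representation if $\eps(\la)=0$, and a pair differing by
the sign character if $\eps(\la)=1$, and that there are no others. Their
characters satisfy
\begin{equation}\label{schur}
  Q_\la=\sum_{\rho\text{ odd}}2^{(\ell(\la)+\ell(\rho)+\eps(\la))/2}\,
  \chi_\la(\rho)\,\frac{p_\rho}{z_\rho};
\end{equation}
see also \cite[Section 7]{Stembridge}. Here $\chi_\la(\rho)$ is the value
at that lift of a permutation of type $\rho$ on which the basic spin
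character $\chi_{(n)}$ is positive. This is our positive lift. Indeed,
the basic representation is an irreducible Clifford module for $\lie t$,
and the trace of an even element on it is a positive multiple of the
scalar part. The two Schur covers agree over even permutations, so
\eqref{schur} applies to either.

By Proposition~\ref{prop:trace}, the two members of a pair occur equally
often in $\Xi_n(V)$. We write $m_\la(V)$ for the multiplicity of the
representation labelled $\la$, or of either member of the pair, so that
$m_\la=m_\la(\C)$. Let $F_n(V)$ be the characteristic of $Z_n(V)$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $V$ be a finite-dimensional representation of
$\SU(n)$. Then $F_n(V)=\sum_\la c_\la(V)P_\la$ for non-negative integers
$c_\la(V)$, and
\[m_\la(V)=2^{\lfloor(n-\ell(\la))/2\rfloor}\,c_\la(V)\]
for every strict partition $\la$ of $n$.
\end{theorem}

\begin{proof}
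Let $\chi$ be the character of $Z_n(V)$. It vanishes except on odd cycle
types, so $F_n(V)$ lies in $\Gamma$ and the $c_\la(V)$ are integers. By
duality and \eqref{schur},
\[c_\la(V)=[F_n(V),Q_\la]=\sum_{\rho\text{ odd}}
 2^{(\ell(\la)+\eps(\la)-\ell(\rho))/2}\,
 \frac{\chi(\rho)\chi_\la(\rho)}{z_\rho}.\]
The values $\chi_\la(\rho)$ are real, and the two lifts of a permutation
contribute equally to an inner product of spin characters.
Proposition~\ref{prop:trace} therefore gives
\[m_\la(V)=\sum_{\rho\text{ odd}}2^{(n-\ell(\rho))/2}\,
 \frac{\chi(\rho)\chi_\la(\rho)}{z_\rho}.\]
The second sum is $2^{(n-\ell(\la)-\eps(\la))/2}$ times the first. This is
the stated formula, and it shows that $c_\la(V)\ge0$.
\end{proof}

If $n\ge4$, a strict partition has $n-\ell(\la)\ge\la_1-1\ge2$. We deduce

\begin{corollary}\label{cor:even}
Every $m_\la(V)$ is divisible by $2^{\lfloor(n-\ell_n)/2\rfloor}$. In
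particular, all the multiplicities in $\Xi_n$ are even for every odd
$n\ge5$.
\end{corollary}

For odd $n\ge3$ we abbreviate $F_n(\C)$ to $F_n$, and we set $F_1=p_1$.
Let $\abs{T_\rho}$ be the number of labelled regular tournaments fixed by
a given permutation of type $\rho$. By \cite[Proposition 4.6]{CS}, the
lifts of this permutation have trace $\pm\abs{T_\rho}$ on $\Xi_n$. Hence
\begin{equation}\label{Fn}
  F_n=\sum_{\rho\text{ odd}}\pm\,2^{-(n-\ell(\rho))/2}\abs{T_\rho}\,
  \frac{p_\rho}{z_\rho},
\end{equation}
with signs that will not matter.

\begin{example}
The multiplicities in \cite[Table 7]{CS} translate into $F_3=P_{21}$,
$F_5=P_{41}$ and
\begin{align*}
F_7&=P_7+2P_{61}+5P_{52}+3P_{43}+3P_{421},\\
F_9&=9P_9+63P_{81}+177P_{72}+249P_{63}+268P_{621}+127P_{54}+372P_{531}+109P_{432},
\end{align*}
where each digit in a subscript is a part. For $n=13$, the only
multiplicity not divisible by $32$ is
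$m_{(6,4,2,1)}=2^4\cdot1\,282\,490\,055$, and here $4$ is the exponent in
the theorem.
\end{example}

Divisibility would say nothing about a multiplicity that vanished. It is
noted in \cite{CS} that none does for $7\le n\le13$, and this persists.
All that is needed is a regular tournament without symmetry; we claim no
novelty for its existence, but construct one for completeness.

\begin{proposition}\label{prop:positive}
If $n\ge7$ is odd, every irreducible spin representation occurs in $\Xi_n$.
\end{proposition}

\begin{proof}
By \cite[Table 7]{CS}, we may assume that $n=2k+1$ with $k\ge5$. Suppose
that a regular tournament has no nontrivial automorphism. The translates
of its pure spinor then span the representation induced from the
nontrivial character of $\{\pm1\}$, which contains every irreducible spin
representation.

Start from the tournament on $\Z/n\Z$ in which $u$ beats $u+1,\dots,u+k$,
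and reverse the cycle $0\to3\to k+2\to0$. The result is regular. Call the
three vertices of the cycle special; the gaps between them are
$3,k-1,k-1$. Write $u\Rightarrow v$ if $v$ is an out-neighbour of $u$
that beats all the other out-neighbours of $u$. There is at most one such
$v$, and $u\Rightarrow u+1$ if neither $u$ nor $u+1$ is special.

Let $x$ be any special vertex, followed in cyclic order by the special
vertices $y$ and $z$. Among the out-neighbours of $x-1$, the vertex $x$
loses to $y$, the vertex $x+1$ loses to $x$, and the rest lose to $x+1$.
Among the out-neighbours of $x$, the vertex $x+1$ loses to $z$, the
vertex $z$ loses to $x+k$, and the rest lose to $x+1$. So no arrow
$\Rightarrow$ leaves $x-1$ or $x$.

It follows that $\Rightarrow$ arranges the non-special vertices into
three directed paths, with $2$, $k-2$ and $k-2$ vertices. An automorphism
of a tournament has odd order, and $k-2>2$, so it fixes each path
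pointwise. It then fixes $3$, the only special vertex beaten by $1$.
Having odd order, it also fixes the remaining two vertices.
\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}

We now show that the $F_n(V)$ span the whole of $\Gamma$ in degree $n$.
The idea is to build representations of $\SU(n)$ for which $F_n(V)$
reproduces products of the $F_r$.

It is convenient to work with $\Un(n)$, for $n\ge1$, and its diagonal
torus $T^n$. The virtual characters of $\Un(n)$ are the symmetric Laurent
polynomials in $x_1,\dots,x_n$ with integer coefficients. Let $R_n$ be
the group of those that are homogeneous of degree $-\binom n2$. For
$f\in R_n$, let $\Phi(f)$ be the characteristic of the class function
\begin{equation}\label{classfn}
  \si\mapsto\int_{T^n}(f\theta_n)(\si t)\,dt,
\end{equation}
where $\si$ is regarded as a permutation matrix.

The restriction of $f$ to $\SU(n)$ is the difference of the characters of
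two representations $V,V'$. Since $f\theta_n$ has degree zero, it is
unchanged when its argument is multiplied by a scalar, and so
\begin{equation}\label{PhiF}
  \Phi(f)=F_n(V)-F_n(V')\qquad(n\ge2).
\end{equation}
In particular, $F_r=\Phi\bigl((x_1\cdots x_r)^{-(r-1)/2}\bigr)$ for all
odd $r$, the case $r=1$ being obvious.

\begin{lemma}\label{lemma:product}
Given $f_1\in R_k$ and $f_2\in R_l$, there exists $f\in R_{k+l}$ such
that $\Phi(f)=\Phi(f_1)\Phi(f_2)$.
\end{lemma}

\begin{proof}
Let $n=k+l$ and $M=n!$. For a subset $S\subset\{1,\dots,n\}$ of size $k$,
write $x_S$ for the variables indexed by $S$, and $x_{S'}$ for the others.
Define
\[f=\sum_Sf_1(x_S)f_2(x_{S'})\prod_{i\in S,\;j\notin S}
 \frac1{x_i}\Bigl(1-\frac{x_j^M}{x_i^M}\Bigr).\]
This is symmetric of degree $-\binom k2-\binom l2-kl$, so it lies in
$R_n$. Setting $u_1=f_1\theta_k$ and $u_2=f_2\theta_l$, we have
\begin{equation}\label{shuffle}
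  f\theta_n=\sum_Su_1(x_S)u_2(x_{S'})\prod_{i\in S,\;j\notin S}
  \Bigl(1+\frac{x_j}{x_i}\Bigr)\Bigl(1-\frac{x_j^M}{x_i^M}\Bigr).
\end{equation}

Evaluate this at $\si t$. Label the eigenvalues so that, for each cycle
$C$ of $\si$, the $x_j$ with $j\in C$ belong to the coordinate subspace
indexed by $C$. On that subspace $(\si t)^{\abs C}$ is a scalar, so these
$x_j$ have the same $M$th power. The term indexed by $S$ therefore
vanishes unless $S$ is a union of cycles.

Suppose that it is. Multiplying the entries $t_j$ with $j\notin S$ by a
unit complex number $\tau$ multiplies $x_{S'}$ by $\tau$. This does not
change $u_2(x_{S'})$, which has degree zero. The final product in
\eqref{shuffle} becomes a polynomial in $\tau$ with constant term $1$, so
averaging over $\tau$ replaces it by $1$. Consequently
\[\int_{T^n}(f\theta_n)(\si t)\,dt=\sum_{\si(S)=S}\;
 \int_{T^k}u_1(\si|_S\,t)\,dt\int_{T^l}u_2(\si|_{S'}\,t)\,dt.\]
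The right-hand side is induced from the product, on $\Si_k\times\Si_l$,
of the class functions \eqref{classfn} attached to $f_1$ and $f_2$.
\end{proof}

\begin{lemma}\label{lemma:generators}
The ring $\Gamma$ is generated by $P_1,P_3,P_5,\dots$, and also by
$F_1,F_3,F_5,\dots$
\end{lemma}

\begin{proof}
The first assertion is well known. The Pfaffian formula and \eqref{Prs}
show that the $P_r$ generate, and the relation $P_{(r,r)}=0$ eliminates
$P_{2r}$.

It follows that, for $r$ odd, $F_r$ is the sum of $\kappa P_r$, with
$\kappa\in\Z$, and an integer polynomial in $P_1,P_3,\dots,P_{r-2}$. By
\eqref{Pr}, the coefficient of $p_r$ in $F_r$ is then $\kappa/r$. An
$r$-cycle has $(r-1)/2$ orbits on the edges of $K_r$, and directing each
of them either way gives a regular tournament. Thus
$\abs{T_{(r)}}=2^{(r-1)/2}$, and \eqref{Fn} gives $\kappa=\pm1$. By
induction, $P_r$ is an integer polynomial in $F_1,F_3,\dots,F_r$.
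\end{proof}

\begin{theorem}\label{thm:sharp}
Let $n\ge2$, and choose an integer $k_\la$ for each strict partition
$\la$ of $n$. There exist representations $V,V'$ of $\SU(n)$ such that
\[m_\la(V)-m_\la(V')=2^{\lfloor(n-\ell(\la))/2\rfloor}\,k_\la\]
for all $\la$. In particular, for each $\la$, the greatest common divisor
of the $m_\la(V)$ over all irreducible $V$ is exactly
$2^{\lfloor(n-\ell(\la))/2\rfloor}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:generators}, $\sum k_\la P_\la$ is an integer
combination of products of the $F_r$, each of degree $n$. By
Lemma~\ref{lemma:product} and the additivity of $\Phi$, it equals
$\Phi(f)$ for some $f\in R_n$. Now apply \eqref{PhiF} and
Theorem~\ref{thm:main}. For the last statement, take $k_\la=1$ and
decompose $V$ and $V'$ into irreducibles.
\end{proof}

\section{Tournaments modulo two}\label{sec:parity}

To limit the divisibility in $\Xi_n$ itself, we need to know the power of
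two in its dimension. Let $\nu$ be the $2$-adic valuation, with
$\nu(2)=1$, and let $\Z_{(2)}$ be the ring of rationals with odd
denominator. Recall that $\nu(r!)=r-\beta(r)$.

Write $d(v)$ for the out-degree of a vertex $v$. The polynomial
\[\Theta_n=\sum_{[\sT]}\;\prod_{v\in\sT}y_{d(v)}\ \in\ \Z[y_0,\dots,y_{n-1}],\]
summed over the isomorphism classes of all tournaments of order $n$,
counts these classes according to their out-degrees. Modulo two, it is a
product of two Hankel determinants.

\begin{theorem}\label{thm:hankel}
For every $n\ge2$,
\[\Theta_n\equiv\det(y_{i+j})_{0\le i,j<\lceil n/2\rceil}\;
 \det(y_{i+j+1})_{0\le i,j<\lfloor n/2\rfloor}\pmod2.\]
\end{theorem}

\begin{proof}
The class of $\sT$ contains $n!/\abs{\Aut\sT}$ labelled tournaments, and
$\abs{\Aut\sT}$ is odd. So the polynomial
\[\Theta_n'=\frac1{n!}\sum_{\sT\text{ labelled}}\;\prod_{v}y_{d(v)}\]
has coefficients in $\Z_{(2)}$, and is congruent to $\Theta_n$ modulo
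two.

We treat the $y_d$ as the moments of a measure with as few atoms as
possible. Let $k=\lfloor n/2\rfloor$. Put $J=\{1,\dots,k\}$ if $n$ is
even, and $J=\{0,1,\dots,k\}$ if $n$ is odd. Take $n$ indeterminates,
namely $u_1,\dots,u_k$ and $w_j$ for $j\in J$. Set $u_0=0$, with the
convention $0^0=1$, and substitute
\begin{equation}\label{moments}
  y_d=\sum_{j\in J}w_ju_j^d,\qquad0\le d\le n-1.
\end{equation}

These $n$ polynomials are algebraically independent over $\Z/2\Z$. To see
this, consider their Jacobian matrix over the field $(\Z/2\Z)(u,w)$. A
linear relation between its rows would give a nonzero polynomial in one
variable, of degree less than $n$, vanishing together with its derivative
at $u_1,\dots,u_k$, and vanishing at $0$ if $n$ is odd. It would have $n$
roots counted with multiplicity, which is absurd. So the Jacobian is
nonsingular. By the chain rule, an algebraic relation of least degree
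would then have all its partial derivatives identically zero. It would be
the square of a relation of lower degree, a contradiction. It is
therefore enough to prove the congruence after the substitution.

Expanding \eqref{theta} shows that $\theta_n$ is the sum of
$\prod_vx_v^{d(v)}$ over all labelled tournaments. Thus
\eqref{moments} gives
\begin{align*}
\Theta_n'&=\frac1{n!}\sum_{j_1,\dots,j_n\in J}w_{j_1}\cdots w_{j_n}\,
 \theta_n(u_{j_1},\dots,u_{j_n})\\
&=\sum_{(r_j)}\;\prod_{j\in J}\frac{w_j^{r_j}(2u_j)^{\binom{r_j}2}}{r_j!}
 \prod_{i<j}(u_i+u_j)^{r_ir_j},
\end{align*}
where $r_j$ is the number of occurrences of $j$ among $j_1,\dots,j_n$, so
that $\sum r_j=n$. The number $2^{\binom r2}/r!$ equals $1$ for $r\le2$.
For $r\ge3$ it lies in $2\Z_{(2)}$, because $\nu(r!)\le r-1<\binom r2$.
Terms with $r_0\ge2$ vanish, since $u_0=0$. Hence only one term survives
modulo two. It has $r_1=\dots=r_k=2$, together with $r_0=1$ if $n$ is
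odd, and it equals
\[\Bigl(\prod_{j\in J}w_j\prod_{\substack{i,j\in J\\i<j}}(u_i+u_j)^2\Bigr)
 \Bigl(\prod_{j=1}^kw_ju_j\prod_{1\le i<j\le k}(u_i+u_j)^2\Bigr).\]

The first Hankel matrix in the statement is $U\diag(w_j)\,U^{\mathsf T}$,
where $U$ is the square Vandermonde matrix of the $u_j$ with $j\in J$.
Modulo two, its determinant is the first factor above. The second matrix
factorizes in the same way, with weights $w_ju_j$ for $1\le j\le k$, and
gives the second factor.
\end{proof}

\begin{example}
For $n=5$, the theorem reads
\[\Theta_5\equiv(y_0y_2y_4+y_0y_3^2+y_1^2y_4+y_2^3)(y_1y_3+y_2^2)\pmod2.\]
The eight resulting monomials account for eight of the nine possible
sequences of out-degrees. The missing one is $(1,1,2,3,3)$, which is
realized by two isomorphism classes.
\end{example}

\begin{corollary}\label{cor:odd}
For every odd $n$, the number of isomorphism classes of regular
tournaments of order $n$ is odd, and
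\[\nu(\RT(n))=\nu(n!)=n-\beta(n).\]
\end{corollary}

\begin{proof}
The case $n=1$ is trivial. For $n=2k+1\ge3$, set $y_k=1$ and all the
other $y_d$ equal to zero. Both Hankel matrices then have ones on the
antidiagonal and zeros elsewhere. Meanwhile, $\Theta_n$ becomes the
number of classes of regular tournaments, and $\Theta_n'$ becomes
$\RT(n)/n!$. Both are therefore congruent to $1$ modulo two.
\end{proof}

\section{The greatest common divisor}\label{sec:gcd}

Theorem~\ref{thm:main} concerns the expansion of $F_n$ in the $P_\la$,
whereas tournaments govern its expansion \eqref{Fn} in the $p_\rho$. To
compare the powers of two in these expansions, we rescale both bases.

If the odd partition $\rho$ has $r_j$ parts equal to $j$, set
$\gamma(\rho)=\sum_j\beta(r_j)$. Since $z_\rho=\prod_jj^{r_j}r_j!$, we
have
\begin{equation}\label{nuz}
  \nu(z_\rho)=\ell(\rho)-\gamma(\rho).
\end{equation}
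Glaisher's bijection from odd to strict partitions of $n$ replaces the
$r_j$ parts equal to $j$ by one part $2^sj$ for each power $2^s$ in the
binary expansion of $r_j$. The image of $\rho$ has $\gamma(\rho)$ parts,
so
\begin{equation}\label{glaisher}
  \sum_{\rho\text{ odd}}\gamma(\rho)=\sum_{\la\text{ strict}}\ell(\la).
\end{equation}
The relevance of this bijection to powers of two in spin characters was
discovered by Bessenrodt and Olsson \cite{BO}, and the following lemma
should be regarded as a lattice version of their idea. Let
$\cO=\Z_{(2)}[\sqrt2]$, a discrete valuation ring with
$\nu(\sqrt2)=\frac12$.

\begin{lemma}\label{lemma:lattice}
The elements $2^{\ell(\la)/2}P_\la$, for $\la$ a strict partition of $n$,
and the elements $2^{\gamma(\rho)/2}p_\rho$, for $\rho$ an odd partition
of $n$, are bases of the same $\cO$-module.
\end{lemma}

\begin{proof}
Let $A$ be the graded $\cO$-algebra generated by the elements
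$\xi_r=\sqrt2P_r$ for $r\ge1$. Equation \eqref{Prs} becomes
\begin{equation}\label{xi}
  2P_{(r,s)}=\xi_r\xi_s+2\sum_{i=1}^{s-1}(-1)^i\xi_{r+i}\xi_{s-i}
  +(-1)^s\sqrt2\,\xi_{r+s}.
\end{equation}
Taking $r=s$ shows that $\xi_r^2=0$ in $A/\sqrt2A$. This quotient is
therefore spanned by the products $\xi_\la=\xi_{\la_1}\xi_{\la_2}\cdots$
with $\la$ strict. A Pfaffian has an odd number of terms, so \eqref{xi}
also shows that $2^{\ell(\la)/2}P_\la$ lies in $A$ and is congruent to
$\xi_\la$ modulo $\sqrt2A$. By Nakayama's lemma, the first family spans
the component $A_n$ of degree $n$. Being linearly independent, it is a
basis.

The ring $A/\sqrt2A$ has characteristic two and its generators square to
zero, so every homogeneous element of positive degree squares to zero.
For $f$ homogeneous of positive degree, this means that
\begin{equation}\label{square}
  \sqrt2f\in A\quad\Longrightarrow\quad\sqrt2f^2\in A.
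\end{equation}
The series \eqref{Pr} is inverted by $t\mapsto-t$, so its logarithmic
derivative gives, for $r$ odd,
\begin{equation}\label{newton}
  p_r=rP_r+2\sum_{i=1}^{r-1}(-1)^{r-i}\,i\,P_iP_{r-i}.
\end{equation}
Hence $\sqrt2p_r\in A$. By \eqref{square}, $\sqrt2p_r^{2^s}\in A$ for all
$s\ge0$. Each $2^{\gamma(\rho)/2}p_\rho$ is a product of such elements,
so the second family lies in $A_n$.

It remains to show that the matrix expressing the second family in terms
of the first has unit determinant. By Lemma~\ref{lemma:generators} and
\eqref{newton}, the odd power sums generate $\Gamma\otimes\Z_{(2)}$ over
$\Z_{(2)}$. Thus the $p_\rho$ and the $P_\la$ are both bases of its
component of degree $n$, and their transition matrix has unit
determinant. By \eqref{glaisher}, the rescaling leaves this determinant
unchanged.
\end{proof}

\begin{theorem}\label{thm:gcd}
Let $n\ge3$ be odd. The greatest common divisor of the multiplicities
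$m_\la$ in $\Xi_n$ is $2^{e(n)}$, where
\[e(n)=\min_\rho\Bigl\lfloor\nu(\abs{T_\rho})-\tfrac12\nu(z_\rho)\Bigr\rfloor\]
and $\rho$ ranges over the cycle types with $\abs{T_\rho}\ne0$. The
exponent satisfies \eqref{bounds}, so that $e(n)=n/2-O(\sqrt n)$.
\end{theorem}

\begin{proof}
A lift of an $n$-cycle has trace $\pm2^{(n-1)/2}$ on $\Xi_n$. This trace
is a combination of the $m_\la$ whose coefficients are algebraic
integers, so their greatest common divisor is a power of two.

Expand $2^{n/2}F_n$ in the two bases of Lemma~\ref{lemma:lattice}. By
Theorem~\ref{thm:main}, its coordinates in the first basis are
\[2^{(n-\ell(\la))/2}c_\la(\C)=2^{\eps(\la)/2}m_\la.\]
By \eqref{Fn}, its coordinates in the second are
$\pm2^{(\ell(\rho)-\gamma(\rho))/2}\abs{T_\rho}/z_\rho$. The least
valuation of a coordinate is the same in any two bases of an
$\cO$-module. Using \eqref{nuz}, we obtain
\[\min_\la\Bigl(\nu(m_\la)+\tfrac12\eps(\la)\Bigr)
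 =\min_\rho\Bigl(\nu(\abs{T_\rho})-\tfrac12\nu(z_\rho)\Bigr),\]
and taking integer parts gives the formula for $e(n)$.

The lower bound in \eqref{bounds} is Corollary~\ref{cor:even}. For the
upper bound, take $\rho=(1^n)$, so that $\abs{T_\rho}=\RT(n)$ and
$z_\rho=n!$. By Corollary~\ref{cor:odd}, both have valuation
$n-\beta(n)$.
\end{proof}

\begin{example}
For $n\le13$, the counts of fixed tournaments in \cite[Table 6]{CS} give
the values of $e(n)$ in Table~\ref{tab:e}, without any use of spin
characters. They agree with the multiplicities computed in that paper.
For $n=13$ the minimum is attained only at $\rho=(3^2,1^7)$, where
$\abs{T_\rho}=2^7\cdot22\,995$ and $\nu(z_\rho)=5$. The image of this
partition under Glaisher's bijection is $(6,4,2,1)$. For $n=15$ the two
bounds coincide, so the greatest common divisor is $32$.
\end{example}

\begin{table}[ht]
\[\begin{array}{c|ccccccc}
n&3&5&7&9&11&13&15\\\hline
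\lfloor(n-\ell_n)/2\rfloor&0&1&2&3&3&4&5\\
e(n)&0&1&2&3&4&4&5\\
\lfloor(n-\beta(n))/2\rfloor&0&1&2&3&4&5&5
\end{array}\]
\caption{The exponent $e(n)$ and the bounds \eqref{bounds}\label{tab:e}}
\end{table}

\begin{remark}
The cases $n=11$ and $n=13$ show that neither bound in \eqref{bounds} is
always attained. We have not determined the true order of growth of
$n/2-e(n)$. By Theorem~\ref{thm:gcd}, this is a question about the power
of two in $\abs{T_\rho}$ when $\gamma(\rho)$ is large.
\end{remark}

\end{document}
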